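\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\htop}{h^u_{\mathrm{top}}(f)}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}

\title[The variational principle for unstable entropies]
{A Short Proof of the Variational Principle for Unstable Entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Hua and Wu proved that the unstable topological entropy of a $C^1$
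partially hyperbolic diffeomorphism is the supremum of the unstable metric
entropies of its invariant measures, and also of its ergodic measures.
We derive this theorem directly from the definitions, together with the fact
that an ergodic measure attains the supremum. The proof needs no increasing
partitions, no local entropy formula, and neither the affinity nor the upper
semi-continuity of the unstable entropy map.
\end{abstract}

\maketitle

\section{Introduction}

A partially hyperbolic diffeomorphism can produce entropy both along its
unstable leaves and in the center direction. To isolate the first
contribution, Hu, Hua and Wu \cite{HHW} introduced the \emph{unstable metric
entropy} $h^u_\mu(f)$ and the \emph{unstable topological entropy} $\htop$.
They identified the former with a partial entropy of Ledrappier and Young
\cite{LY2}, and the latter with the volume growth of Hua, Saghin and Xia
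\cite{HSX}. Their main result, Theorem~D of \cite{HHW}, is a
\emph{variational principle} linking the two. Our purpose is to give a short
proof of it.

The proof in \cite{HHW} comes at the end of a long development. One first
shows that $h^u_\mu(f)$ does not depend on the partitions used to compute it,
and that for ergodic $\mu$ it equals $H_\mu(\xi|f\xi)$ for an increasing
partition $\xi$ subordinate to unstable manifolds. A pointwise formula for the
decay of conditional measures of Bowen balls is then transferred from
\cite{LY2}, and gives $h^u_\mu(f)\le\htop$ for ergodic $\mu$. To pass between
ergodic and invariant measures, one proves that $\mu\mapsto h^u_\mu(f)$ is
affine and upper semi-continuous and applies a theorem of convex analysis.
The opposite inequality is a conditional version of the block argument of
Misiurewicz \cite{Mis}. Hu, Wu and Zhu \cite{HWZ} extended the theorem to
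unstable pressure, quoting the same ingredients from \cite{HHW}. We know of
no earlier proof that avoids them.

Our proof replaces this development by three short arguments.

The \emph{upper bound} is a count made inside one unstable plaque. Given a
finite partition $\alpha$, there is a partition $\beta$ of arbitrarily small
entropy such that points with the same $\beta$-itinerary and different
$\alpha$-itineraries are separated. Fatou's lemma then gives the bound for
every invariant measure, ergodic or not.

The \emph{lower bound} is a computation with finite partitions. For a point of
a given local leaf, the $\alpha$-itinerary determines the plaque containing
each iterate. We may therefore condition at every step on the transversal
position, to any finite precision, without changing the entropy. The chain
rule does the rest, and no decomposition into blocks is needed.

An \emph{ergodic} maximizing measure comes from the fact that unstable plaques
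refine the ergodic decomposition.

Several of the devices are borrowed. Compact subsets of the elements of a
partition, and averages of measures on separated sets, are used as in
\cite{Mis}. The partition $\beta$ resembles the error partition in
\cite[Lemma~4.15]{W}. Taking the separated sets inside a local leaf, and
tracking plaques by itineraries, are ideas from \cite{HHW}. Approximation of
plaques by finite partitions with null boundaries appears there and in the
work of Yang \cite{Yan}. The last step is the argument of Hopf \cite{Ho}; see
also the reduction to the ergodic case in \cite{LY1}. That an ergodic maximizing
measure exists is known from \cite[Theorem~B]{HWZ}. What we contribute is the
direct route. The only results we quote are the local structure of the unstable
foliation and textbook facts of ergodic theory. The identifications with the
quantities of \cite{LY2} and \cite{HSX} are neither used nor reproved.

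Section~\ref{Sdef} contains the definitions and the statement.
Sections~\ref{Smetric} and~\ref{Stop} prepare the metric and the topological
side respectively, and Section~\ref{Svp} proves the theorem.

\section{Definitions and statement of the main result}\label{Sdef}

Throughout, $f$ is a $C^1$ partially hyperbolic diffeomorphism of a closed
Riemannian manifold $M$, with invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ and a metric in which
$\|T_xf^{-1}|_{E^u_x}\|<1$ for all $x$. The bundle $E^u$ is tangent to an
invariant continuous foliation $W^u$ with $C^1$ leaves \cite{HPS}. Let $d$ be
the distance in $M$ and $d^u\ge d$ the distance along leaves, with
$d^u=\infty$ between different leaves. The closed $d^u$-ball
$\overline{W^u(x,\delta)}$ is a compact subset of the leaf of $x$.

We use the following standard properties. For suitable constants
$1<\lambda\le L$ and $r>0$, and for every sufficiently small $\e_0>0$:
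\begin{enumerate}
\item[(U1)] $\lambda\, d^u(x,y)\le d^u(fx,fy)\le L\, d^u(x,y)$.
\item[(U2)] If $d^u(x,y)\le r$, then $d^u(x,y)\le 2d(x,y)$.
\item[(U3)] Every set $A$ with $\diam A\le\e_0$ admits a bounded continuous
map $\pi_A:A\to\mathbb R^{\dim M-\dim E^u}$ such that, for $x,y\in A$, we
have $\pi_A(x)=\pi_A(y)$ if and only if $d^u(x,y)\le r$.
\end{enumerate}
For (U3), cover $M$ by finitely many foliation boxes whose plaques have
$d^u$-diameter at most $r$, and take $\e_0$ so small that every ball of radius
$4\e_0$ lies in a box. Let $\pi_A$ be the transversal coordinate of a box
containing such a ball centered in $A$. If $x,y\in A$ and $d^u(x,y)\le r$, then
by (U2) they are joined by a leaf path shorter than $3\e_0$. This path stays in
the box, hence in one plaque.

We fix these constants and put $W^u_\loc(x)=\overline{W^u(x,r)}$.

For a partition $\alpha$, we write $\alpha(x)$ for the element containing $x$,
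$\partial\alpha$ for the union of the boundaries of the elements, and
$\alpha_m^n=\bigvee_{i=m}^nf^{-i}\alpha$. The relation $\alpha\le\beta$ means
that $\beta(x)\subset\alpha(x)$ for all $x$. Let $\cP$ be the family of finite
Borel partitions with elements of diameter at most $\e_0$. For $\alpha\in\cP$
set
\[
\alpha^u(x)=\alpha(x)\cap W^u_\loc(x),\qquad
\cP^u=\{\alpha^u:\alpha\in\cP\}.
\]
By (U3), the elements of $\alpha^u$ are the fibers of the maps $\pi_A$,
$A\in\alpha$. Thus $\alpha^u$ is a measurable partition for every Borel
probability measure.

If $\zeta$ is a measurable partition, with conditional measures $\mu_x^\zeta$,
and $\alpha$ is finite, then
\[
H_\mu(\alpha|\zeta)=\int H_{\mu_x^\zeta}(\alpha)\,d\mu(x),
\qquad\text{where }H_\nu(\alpha)=-\sum_{A\in\alpha}\nu(A)\log\nu(A).
\]
We denote by $\cM_f(M)$ the set of $f$-invariant Borel probability measures,
and by $\cM^e_f(M)$ the subset of ergodic ones.

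\begin{definition}[\cite{HHW}]
The \emph{unstable metric entropy} of $\mu\in\cM_f(M)$ is
\[
h^u_\mu(f)=\sup_{\eta\in\cP^u}\sup_{\alpha\in\cP}h_\mu(f,\alpha|\eta),
\quad\text{where }
h_\mu(f,\alpha|\eta)=\limsup_{n\to\infty}\frac1nH_\mu(\alpha_0^{n-1}|\eta).
\]
\end{definition}

A subset of a leaf is \emph{$(n,\e)$ u-separated} if any two of its points
$y\ne z$ satisfy $\max_{0\le i<n}d^u(f^iy,f^iz)\ge\e$. Let
$N^u(\e,n,x,\delta)$ be the largest cardinality of such a subset of
$\overline{W^u(x,\delta)}$.

\begin{definition}[\cite{HHW}]
The \emph{unstable topological entropy} of $f$ is
\[
\htop=\lim_{\delta\to0}\,\sup_{x\in M}\,\lim_{\e\to0}\,
\limsup_{n\to\infty}\frac1n\log N^u(\e,n,x,\delta).
\]
\end{definition}

\begin{maintheorem}[{\cite[Theorem D]{HHW}}]
For every $C^1$ partially hyperbolic diffeomorphism $f$ of $M$,
\[
\htop=\sup\{h^u_\mu(f):\mu\in\cM_f(M)\}
=\sup\{h^u_\nu(f):\nu\in\cM^e_f(M)\}.
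\]
Both suprema are attained.
\end{maintheorem}

\section{Unstable metric entropy}\label{Smetric}

\subsection{Conditional entropy}

The following facts are classical; see \cite{R} and
\cite[Chapters~4 and~8]{W}. No invariance is assumed in them.

\begin{lemma}\label{Lstandard}
Let $\mu$ be a Borel probability measure, $\alpha$ and $\beta$ finite Borel
partitions, and $\zeta$ a measurable partition.
\begin{enumerate}
\item[(i)] $0\le H_\mu(\alpha|\zeta)\le H_\mu(\alpha)\le\log\#\alpha$. Refining
$\alpha$ cannot decrease $H_\mu(\alpha|\zeta)$, and refining $\zeta$ cannot
increase it.
\item[(ii)] $H_\mu(\alpha\vee\beta|\zeta)
=H_\mu(\beta|\zeta)+H_\mu(\alpha|\beta\vee\zeta)$, and
$H_\mu(\alpha|\beta\vee\zeta)=\int H_{\mu_x^\zeta}(\alpha|\beta)\,d\mu(x)$.
\item[(iii)] The function $\nu\mapsto H_\nu(\alpha|\beta)$ is concave. It is
weak$^*$ continuous at $\mu$ if $\mu(\partial\alpha)=\mu(\partial\beta)=0$.
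\item[(iv)] If $\gamma^{(1)}\le\gamma^{(2)}\le\cdots$ are finite Borel
partitions with $\bigcap_k\gamma^{(k)}(x)=\zeta(x)$ for all $x$, then
$H_\mu(\alpha|\gamma^{(k)})\to H_\mu(\alpha|\zeta)$.
\end{enumerate}
\end{lemma}

Part (iii) concerns finite partitions only, and comes from the concavity and
continuity of $(a,b)\mapsto-a\log(a/b)$ on $\{0\le a\le b\le1\}$. Part (iv) is
the martingale convergence theorem.

We also recall the ergodic decomposition theorem (see \cite{Ox}), applied to
$f^{-1}$. Let $R$ be the Borel set of points $x$ at which
$\frac1n\sum_{i=0}^{n-1}\delta_{f^{-i}x}$ converges weak$^*$ to an ergodic
measure, and call this measure $e_x$. Let $\cE$ be the measurable partition
consisting of $M\setminus R$ and the level sets of $x\mapsto e_x$. Then every
$\mu\in\cM_f(M)$ satisfies
\begin{equation}\label{fergodic}
\mu(R)=1\qquad\text{and}\qquad\mu_x^{\cE}=e_x\quad\text{for $\mu$-a.e. }x.
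\end{equation}

\subsection{Finite approximations of $\alpha^u$}

\begin{lemma}\label{Lfinite}
Let $\mu$ be a Borel probability measure and let $\alpha\in\cP$ satisfy
$\mu(\partial\alpha)=0$. There are finite Borel partitions
$\alpha\le\gamma^{(1)}\le\gamma^{(2)}\le\cdots$ with
$\mu(\partial\gamma^{(k)})=0$ for all $k$ and
$\bigcap_k\gamma^{(k)}(x)=\alpha^u(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $A\in\alpha$. Only countably many hyperplanes orthogonal to a coordinate
axis have positive measure for $(\pi_A)_*(\mu|_A)$. So we can translate the
system of half-open dyadic cubes to make the boundaries of all the cubes null
for this measure. Let $\gamma^{(k)}$ cut each $A$ into the finitely many
nonempty sets $\pi_A^{-1}(Q)$, where $Q$ is a translated cube of side $2^{-k}$.
The boundary of $\pi_A^{-1}(Q)$ in $M$ lies in the null set
$\partial A\cup\pi_A^{-1}(\partial Q)$. The last assertion follows from (U3).
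\end{proof}

\section{Unstable topological entropy}\label{Stop}

The limits in $\delta$ and $\e$ can be removed from the definition of $\htop$.

\begin{lemma}\label{Lscale}
For all $\delta,\e>0$,
\[
\htop=\sup_{x\in M}\,\limsup_{n\to\infty}\frac1n\log N^u(\e,n,x,\delta).
\]
\end{lemma}

\begin{proof}
Call the right side $h(\delta,\e)$, so that
$\htop=\lim_{\delta\to0}\sup_{\e>0}h(\delta,\e)$. Let $\delta',\e'>0$ be
arbitrary. A closed $d^u$-ball of radius $\delta$ is covered by finitely many
of radius $\delta'$, so $h(\delta,\e)\le h(\delta',\e)$. If
$\lambda^k\e\ge\e'$ with $k\in\mathbb N$, then by (U1) an $(n,\e)$ u-separated
set is $(n+k,\e')$ u-separated, so $h(\delta',\e)\le h(\delta',\e')$. Hence
$h(\cdot,\cdot)$ is constant.
\end{proof}

The next lemma says that, within a local leaf, the itinerary of a point
determines the plaques that it visits.

\begin{lemma}\label{Litinerary}
Let $0<\e\le r/L$, and let $\alpha\in\cP$ have elements of diameter less than
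$\e/2$. If $d^u(y,z)\le r$ and $z\in\alpha_0^t(y)$, then
\[
d^u(f^iy,f^iz)<\e\quad\text{and}\quad f^iz\in\alpha^u(f^iy)
\qquad\text{for }0\le i\le t.
\]
\end{lemma}

\begin{proof}
Suppose that $i\le t$ and $d^u(f^iy,f^iz)\le r$, as is the case for $i=0$.
Since $f^iz\in\alpha(f^iy)$, we have $f^iz\in\alpha^u(f^iy)$, and (U2) gives
$d^u(f^iy,f^iz)<\e$. Then $d^u(f^{i+1}y,f^{i+1}z)\le L\e\le r$ by (U1), and the
induction continues.
\end{proof}

\section{The variational principle}\label{Svp}

In this section $h$ stands for $\htop$.

\subsection{The upper bound}

\begin{proposition}\label{Pupper}
Every $\mu\in\cM_f(M)$ satisfies $h^u_\mu(f)\le h$.
\end{proposition}

\begin{proof}
Fix $\alpha=\{A_1,\dots,A_p\}\in\cP$, $\eta\in\cP^u$ and $\rho>0$. By
regularity of $\mu$, there are compact sets $K_l\subset A_l$ so large that the
partition
\[
\beta=\{K_1\cup\dots\cup K_p,\ A_1\setminus K_1,\ \dots,\ A_p\setminus K_p\}
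\]
has $H_\mu(\beta)<\rho$. Choose $\e>0$ smaller than the distance between any
two of the sets $K_l$.

Two points in the same element of $\beta$ but in different elements of $\alpha$
belong to different sets $K_l$, so they are at least $\e$ apart. Consequently,
points of $\eta(x)$ that lie in one element of $\beta_0^{n-1}$ and in pairwise
different elements of $\alpha_0^{n-1}$ form an $(n,\e)$ u-separated subset of
$\overline{W^u(x,r)}$. Since $\mu_x^\eta$ is carried by $\eta(x)$, it follows
that for $\mu$-a.e.\ $x$
\[
\phi_n(x):=\frac1nH_{\mu_x^\eta}(\alpha_0^{n-1}|\beta_0^{n-1})
\le\frac1n\log N^u(\e,n,x,r).
\]
So $\limsup_n\phi_n\le h$ almost everywhere, by Lemma~\ref{Lscale}.
Lemma~\ref{Lstandard}(i),(ii) and the invariance of $\mu$ give
\[
\frac1nH_\mu(\alpha_0^{n-1}|\eta)
\le\frac1nH_\mu(\beta_0^{n-1})
+\frac1nH_\mu(\alpha_0^{n-1}|\beta_0^{n-1}\vee\eta)
\le\rho+\int\phi_n\,d\mu.
\]
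As $0\le\phi_n\le\log p$, Fatou's lemma for upper limits yields
$h_\mu(f,\alpha|\eta)\le\rho+h$. Finally, $\rho$, $\alpha$ and $\eta$ were
arbitrary.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{Plower}
There are $\mu\in\cM_f(M)$ and $\alpha\in\cP$ with $\mu(\partial\alpha)=0$ such
that
\[
H_\mu(\alpha_0^n|\alpha^u)\ge nh\qquad\text{for all }n\ge1.
\]
In particular, $h<\infty$.
\end{proposition}

\begin{proof}
Put $\e=\min\{\e_0,r/L\}$. By Lemma~\ref{Lscale}, there are integers
$n_j\to\infty$, points $x_j$, and $(n_j,\e)$ u-separated sets
$S_j\subset\overline{W^u(x_j,r/2)}$ with $\frac1{n_j}\log\#S_j\to h$. Let
$\nu_j$ be the uniform probability measure on $S_j$. Passing to a subsequence,
we may assume that
\[
\mu_j:=\frac1{n_j}\sum_{i=0}^{n_j-1}f^i_*\nu_j
\]
converges weak$^*$ to a measure $\mu$, which is then invariant. Take
$\alpha\in\cP$ with $\mu(\partial\alpha)=0$ and with elements of diameter less
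than $\e/2$ (see \cite[Lemma~8.5]{W}).

Let $\gamma$ be any one of the partitions $\gamma^{(k)}$ of
Lemma~\ref{Lfinite}, so that $\alpha\le\gamma\le\alpha^u$. Any two points of
$S_j$ are at $d^u$-distance at most $r$. Lemma~\ref{Litinerary} therefore shows
that
\begin{enumerate}
\item[(a)] each element of $\alpha_0^{n_j-1}$ contains at most one point of
$S_j$;
\item[(b)] for every $t\ge0$, the partitions $\alpha_0^t$ and $\gamma_0^t$
coincide on $S_j$.
\end{enumerate}

Fix $m\ge1$ and consider the nonnegative function
$G_m(\nu)=H_\nu(f^{-m}\alpha|\gamma_0^{m-1})$ on probability measures. For
$n_j>m$ we apply in turn (a), the chain rule and (b). We then forget all but
the last $m$ symbols of each condition, and use the concavity of $G_m$:
\begin{align*}
\log\#S_j=H_{\nu_j}(\alpha_0^{n_j-1})
&=H_{\nu_j}(\alpha_0^{m-1})
+\sum_{i=0}^{n_j-m-1}H_{\nu_j}\big(f^{-(i+m)}\alpha\,\big|\,\gamma_0^{i+m-1}\big)\\
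&\le m\log\#\alpha
+\sum_{i=0}^{n_j-1}H_{\nu_j}\big(f^{-(i+m)}\alpha\,\big|\,\gamma_i^{i+m-1}\big)\\
&=m\log\#\alpha+\sum_{i=0}^{n_j-1}G_m(f^i_*\nu_j)
\ \le\ m\log\#\alpha+n_jG_m(\mu_j).
\end{align*}
Because $\mu$ is invariant, the boundaries of $f^{-m}\alpha$ and
$\gamma_0^{m-1}$ are $\mu$-null, so $G_m$ is continuous at $\mu$ by
Lemma~\ref{Lstandard}(iii). Dividing by $n_j$ and letting $j\to\infty$, we
obtain $G_m(\mu)\ge h$ for every $m\ge1$.

Since $\alpha_0^{m-1}\vee\gamma\le\gamma_0^{m-1}$, the chain rule now gives
\[
H_\mu(\alpha_0^n|\gamma)
=\sum_{m=1}^nH_\mu(f^{-m}\alpha|\alpha_0^{m-1}\vee\gamma)
\ge\sum_{m=1}^nG_m(\mu)\ge nh.
\]
This holds for each $\gamma=\gamma^{(k)}$. Let $k\to\infty$ and apply
Lemma~\ref{Lstandard}(iv).
\end{proof}

\subsection{Proof of the Main Theorem}

In view of Proposition~\ref{Pupper}, it suffices to find an ergodic measure
whose unstable entropy is at least $h$. Take $\mu$ and $\alpha$ from
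Proposition~\ref{Plower}, and $\gamma^{(k)}$ from Lemma~\ref{Lfinite}.

If $y\in W^u(x)$, then $d(f^{-i}x,f^{-i}y)\to0$ by (U1). So $R$ is a union of
unstable leaves, and $x\mapsto e_x$ is constant on each of them. Hence
$\gamma^{(k)}\vee\cE\le\alpha^u$. By Lemma~\ref{Lstandard}(i),(ii) and
\eqref{fergodic},
\[
nh\le H_\mu(\alpha_0^n|\alpha^u)
\le H_\mu(\alpha_0^n|\gamma^{(k)}\vee\cE)
=\int H_{e_x}(\alpha_0^n|\gamma^{(k)})\,d\mu(x).
\]
The integrand is at most $(n+1)\log\#\alpha$. As $k\to\infty$, it tends to
$H_{e_x}(\alpha_0^n|\alpha^u)$ for every $x\in R$, by
Lemma~\ref{Lstandard}(iv) applied to $e_x$. Bounded convergence gives
\[
\frac{n}{n+1}\,h\le\int\frac1{n+1}H_{e_x}(\alpha_0^n|\alpha^u)\,d\mu(x).
\]
Letting $n\to\infty$ and using Fatou's lemma for upper limits, we get
\[
h\le\int h_{e_x}(f,\alpha|\alpha^u)\,d\mu(x).
\]
Thus, for some $x\in R$, the ergodic measure $e_x$ satisfies
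$h^u_{e_x}(f)\ge h_{e_x}(f,\alpha|\alpha^u)\ge h$. \qed

\begin{remark}
The bundles $E^s$ and $E^c$ and the domination between the bundles played no
part. The proof applies unchanged to any invariant continuous foliation with
$C^1$ leaves that satisfies (U1)--(U3).
\end{remark}

\begin{remark}
The points $x_j$ in Proposition~\ref{Plower} may vary with $j$. So its proof
also works with $h$ replaced by
$\limsup_n\frac1n\log\sup_xN^u(\e,n,x,r/2)$. By Proposition~\ref{Pupper} and
Lemma~\ref{Lscale}, this number equals $\htop$. Zang \cite{Z} recently proved
the corresponding uniformity for volume growth by a covering argument.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds},
Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Ho} E. Hopf, \emph{Statistik der geod\"atischen Linien in
Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss.
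Leipzig \textbf{91} (1939), 261--304.

\bibitem{HHW} H. Hu, Y. Hua and W. Wu, \emph{Unstable entropies and
variational principle for partially hyperbolic diffeomorphisms}, Adv. Math.
\textbf{321} (2017), 31--68; arXiv:1710.02809.

\bibitem{HWZ} H. Hu, W. Wu and Y. Zhu, \emph{Unstable pressure and
u-equilibrium states for partially hyperbolic diffeomorphisms}, Ergodic Theory
Dynam. Systems \textbf{41} (2021), 3336--3362; arXiv:1710.02816.

\bibitem{HSX} Y. Hua, R. Saghin and Z. Xia, \emph{Topological entropy and
partially hyperbolic diffeomorphisms}, Ergodic Theory Dynam. Systems
\textbf{28} (2008), 843--862.

\bibitem{LY1} F. Ledrappier and L.-S. Young, \emph{The metric entropy of
diffeomorphisms. Part I}, Ann. of Math. \textbf{122} (1985), 509--539.

\bibitem{LY2} F. Ledrappier and L.-S. Young, \emph{The metric entropy of
diffeomorphisms. Part II}, Ann. of Math. \textbf{122} (1985), 540--574.

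\bibitem{Mis} M. Misiurewicz, \emph{A short proof of the variational principle
for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque \textbf{40}
(1976), 147--157.

\bibitem{Ox} J. C. Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc.
\textbf{58} (1952), 116--136.

\bibitem{R} V. A. Rokhlin, \emph{Lectures on the entropy theory of
measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967),
no.~5, 1--52.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate
Texts in Math. 79, Springer, 1982.

\bibitem{Yan} J. Yang, \emph{Entropy along expanding foliations}, Adv. Math.
\textbf{389} (2021), 107893; arXiv:1601.05504.

\bibitem{Z} Y. Zang, \emph{Unstable entropy and volume growth for partially
hyperbolic diffeomorphisms}, preprint (2026), arXiv:2611.13682.

\end{thebibliography}

\end{document}
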